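\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Boundary regularity and the critical pressure]{Boundary regularity for the Navier-Stokes equations with the pressure in the critical Lebesgue space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Navier-Stokes equations with the no-slip condition in a smooth bounded domain or in the half space. We prove that a Leray-Hopf weak solution whose pressure belongs to $L^t_\infty L^x_{3/2}$ is smooth up to the boundary. No smallness is required, and $L_{3/2}$ can be replaced by the Lorentz space $L_{3/2,q}$ for any $q<\infty$. We also prove a local version in a half cylinder. For flows with solid walls, this settles the endpoint case of the pressure criteria that go back to Kaniel and to Berselli and Galdi. If the pressure in a bounded domain is only bounded in weak $L_{3/2}$, we show that the velocity stays bounded in weak $L_3$ up to the first blow-up time, and that it has finitely many singular points at that time.
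\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the three-dimensional incompressible Navier-Stokes equations
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\quad \dv u=0\quad\text{in }(0,T)\times\Omega
\end{equation}
for a velocity $u$ and a pressure $p$, together with the no-slip condition
\begin{equation}\label{BC}
u=0\quad\text{on }(0,T)\times\partial\Omega .
\end{equation}
The set $\Omega$ is a smooth bounded domain or the half space $\R^3_+=\{x_3>0\}$.

A Leray-Hopf weak solution is smooth if it satisfies the Ladyzhenskaya-Prodi-Serrin condition $u\in L^t_rL^x_s$ with $2/r+3/s=1$ and $s>3$. These norms are invariant under the scaling
\begin{equation}\label{scaling}
u(t,x)\to\lambda u(\lambda^2t,\lambda x),\quad p(t,x)\to\lambda^2p(\lambda^2t,\lambda x).
\end{equation}
The endpoint $u\in L^t_\infty L^x_3$ is harder, because this norm need not be small on small cylinders. It was settled by Escauriaza, Seregin, and \v{S}ver\'ak \cite{ESS} through a blow-up argument and backward uniqueness. Their theorem was extended to flat boundaries by Seregin \cite{S05} and to curved ones by Mikhailov and Shilkin \cite{MS}; see \cite{B1} for Lorentz spaces. Dong and Wang \cite{DW} obtained interior and boundary versions in all higher dimensions.

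The corresponding question for the pressure was first studied by Kaniel \cite{Ka}. He considered \eqref{NS}-\eqref{BC} in a bounded domain and proved regularity when $p\in L^t_\infty L^x_s$ with $s>12/5$. The exponent singled out by \eqref{scaling} is $s=3/2$. The basic scale invariant result is the following theorem from \cite{BG}.

\begin{theorem}[Berselli and Galdi]
Let $u$ be a Leray-Hopf weak solution in $(0,T)\times\R^3$ with sufficiently regular initial data. Suppose that $p\in L^t_rL^x_s$ with $2/r+3/s=2$ and $s>3/2$, or that the norm of $p$ in $L^t_\infty L^x_{3/2}$ is sufficiently small. Then $u$ is smooth in $(0,T]\times\R^3$.
\end{theorem}

For further non-endpoint criteria we refer to Struwe \cite{St} and, in domains with boundary, to Kang and Lee \cite{KL}. Criteria with small Lorentz norms can be found in \cite{JWW,PY}, and one based on uniform integrability of $|p|^{3/2}$ in \cite{Co}. Seregin and \v{S}ver\'ak \cite{SS} proved regularity in $\R^3$ under a lower bound on the pressure. For $p\in L^t_\infty L^x_{3/2,\infty}$ in $\R^3$, Barker \cite{B2} obtained higher integrability of $u$, which lowers the dimension of the singular set at the first blow-up time. Regularity for large $p\in L^t_\infty L^x_{3/2}$ is the case $s=3/2$ of the open problem stated for $\R^3$ by Barker and Wang \cite{BW}.

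Here we treat the endpoint in Kaniel's setting, where a wall is present. Arguments in $\R^3$ rely on the formula $p=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)$. Under \eqref{BC} the pressure has an additional harmonic part, generated by the shear stress at the wall, and the Calder\'on-Zygmund bound fails already for the linear Stokes system \cite{KS}. As far as we know, no earlier result for the no-slip problem reaches the endpoint without smallness. Our main results are as follows; the terminology is explained in Section \ref{sec2}.

\begin{theorem}\label{thm1}
Let $\Omega$ be a smooth bounded domain in $\R^3$ or $\Omega=\R^3_+$, and let $T<\infty$. Let $u$ be a Leray-Hopf weak solution of \eqref{NS}-\eqref{BC} with pressure $p$. Suppose that
$$p\in L^t_\infty L^x_{3/2}((0,T)\times\Omega),$$
or more generally that $p\in L^t_\infty L^x_{3/2,q}((0,T)\times\Omega)$ for some $q<\infty$. Then $u$ is smooth in $(0,T]\times\overline\Omega$.
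\end{theorem}

By the Sobolev inequality, the theorem also covers the endpoint condition $\nabla p\in L^t_\infty L^x_1$. We do not know whether it holds for $q=\infty$. In that case we have the following result.

\begin{theorem}\label{thm2}
Let $\Omega$ be a smooth bounded domain, $T<\infty$, and let $(u,p)$ be a solution of \eqref{NS}-\eqref{BC} which is smooth in $[0,T)\times\overline\Omega$. Suppose that $\|p(t)\|_{L_{3/2,\infty}(\Omega)}\le K$ for $t<T$. Then $\sup_{t<T}\|u(t)\|_{L_{3,\infty}(\Omega)}$ and the number of singular points in $\{T\}\times\overline\Omega$ are bounded in terms of $\Omega$, $T$, $K$, and $\|u(0)\|_{L_{3,\infty}(\Omega)}$. If $(T,x_0)$ is a singular point, then for all $r>0$ and $q<\infty$,
$$\lim_{t\to T}\|p(t)\|_{L_{3/2,q}(\Omega\cap B(x_0,r))}=\infty .$$
\end{theorem}

\begin{theorem}\label{thm3}
Let $B^+(\rho)=\{|x|<\rho,\ x_3>0\}$. Let $(u,p)$ be a suitable weak solution in the half cylinder $(0,T)\times B^+(1)$ with $u=0$ on $\{x_3=0\}$. If $p\in L^t_\infty L^x_{3/2,q}((0,T)\times B^+(1))$ for some $q<\infty$, then $u$ is H\"older continuous in $[\delta,T]\times\overline{B^+(\rho)}$ for all $\delta>0$ and $\rho<1$.
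\end{theorem}

Let us outline the proofs. We follow the strategy of Dong and Wang \cite{DW}. They interpolate a large critical norm with the energy, estimate the pressure by splitting the solution into linear Stokes flows, and use the resulting scale invariant bounds in the blow-up argument of \cite{ESS}. In their work the critical norm is that of $u$. It gives compactness of the rescaled solutions, and it makes the blow-up limit vanish at the final time. We have to recover both facts from the pressure.

For the first fact, we test the equation with $\beta(|u|/k)^2u$, where $\beta$ grows logarithmically from $0$ to $1$. The pressure then enters only through $\epsilon^2\|p\|_{L_2}^2$, with $\epsilon$ as small as we wish. The gain from a slowly varying weight is related to Barker's use of $|u|^{\epsilon}u$ in \cite{B2}; the free level $k$ is what makes our estimate scale invariant. We interpolate $\|p\|_{L_2}$ between the critical norm and the $L^t_1L^x_3$ norm of the pressure created by large velocities. The latter is an endpoint at which maximal regularity is not available. We estimate it through the wall shear stress, using the Lorentz space argument of Yamazaki \cite{Y}. The outcome is a bound for $u$ in $L^t_\infty L^x_{3,\infty}$.

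Such a bound allows a final profile of size $1/|x|$, and one has to show that the blow-up limit $a$ of this profile vanishes (compare \cite{AB1,CWY}). The assumption on $p$ gives $\partial_i\partial_j(a_ia_j)=0$ inside the fluid. We extend this equation across the wall, except at finitely many points where the wall could exert a concentrated force. A Liouville lemma that allows for these points then gives $a=0$. The radial test functions in its proof come from \cite{SS}.

Section \ref{sec2} collects definitions and known results. The velocity estimate is proved in Section \ref{sec3} and the blow-up argument is carried out in Section \ref{sec4}, each in three steps. Sections \ref{sec5} and \ref{sec6} contain the proofs of the main theorems.

\section{Preliminaries}\label{sec2}
We write $z=(t,x)$, $x=(x',x_3)$, and $Q(z_0,r)=(t_0-r^2,t_0)\times B(x_0,r)$. Balls and cylinders centered at the origin are $B_r$ and $Q_r$. The letter $N$ denotes constants which may change from line to line. Spatial Lebesgue and Lorentz norms are written $\|\cdot\|_s$ and $\|\cdot\|_{s,q}$, where $\|g\|_{s,\infty}=\sup_{k>0}k|\{|g|>k\}|^{1/s}$. We will use the standard inequalities
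\begin{equation}\label{interp}
\|g\|_2^2\le N\|g\|_{3/2,\infty}\|g\|_3,\quad
\|g\|_2^2\le N\|g\|_{3/2,\infty}^{4/3}\|g\|_6^{2/3},\quad
\|g\|_4^4\le N\|g\|_{3,\infty}^2\|g\|_6^2,
\end{equation}
and, for measurable sets $A$,
\begin{equation}\label{ui}
\int_A|g|^2\,dx\le N|A|^{1/3}\|g\|_{3,\infty}^2 .
\end{equation}

\subsection{Leray-Hopf weak solutions}\label{secLH}
Let $J$ and $J^1$ be the closures in $L_2(\Omega)$ and $W^1_2(\Omega)$ of the divergence-free fields in $C_0^\infty(\Omega)$. A Leray-Hopf weak solution is a field $u\in L_\infty(0,T;J)\cap L_2(0,T;J^1)$, weakly continuous in $L_2$, which solves \eqref{NS} with some $p$ in the sense of distributions and satisfies
$$\|u(t)\|_2^2+2\int_s^t\|\nabla u\|_2^2\le\|u(s)\|_2^2$$
for a.e. $s$, including $s=0$, and all $t\in[s,T]$.

We recall some classical facts \cite{So,GS}. For a.e. $s$, the datum $u(s)$ generates a solution which is smooth in $(s,T_*)\times\overline\Omega$ for a maximal $T_*\in(s,\infty]$ and is bounded on compact time intervals. It agrees with $u$ as long as both exist. If $T_*<\infty$, it is unbounded as $t\to T_*$. Moreover, for every $\delta>0$,
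\begin{equation}\label{GS}
\partial_tu,\ \nabla^2u,\ \nabla p\in L^t_{3/2}L^x_{9/8}((\delta,T)\times\Omega).
\end{equation}

\subsection{Suitable weak solutions}
Here we also allow $\Omega=\R^3$. We always extend $u$ and $p$ by zero outside $\Omega$. Let $I$ be a bounded interval and $B$ a ball. The pair $(u,p)$ is a suitable weak solution in $I\times B$ (or in $I\times(B\cap\Omega)$) if

i) $u\in L_\infty(I;L_2(B))\cap L_2(I;W^1_2(B))$ and $p\in L_{3/2}(I\times B)$;

ii) \eqref{NS} holds in the sense of distributions in $I\times(B\cap\Omega)$;

iii) for a.e. $t\in I$ and each smooth $\psi\ge0$ vanishing near the parabolic boundary of $I\times B$,
\begin{equation}\label{LEI}
\int_B(|u|^2\psi)(t)\,dx+2\iint_{s<t}|\nabla u|^2\psi
\le\iint_{s<t}\big\{|u|^2(\partial_t\psi+\Delta\psi)+(|u|^2+2p)u\cdot\nabla\psi\big\}.
\end{equation}
Because of the zero extension, i) contains the no-slip condition. Near a curved boundary we also require \eqref{GS} locally, as in \cite{SSS}. Near a flat boundary this is automatic \cite{S09}. We use the representative of $u$ which is weakly continuous in $L_2(B)$ on $\overline I$. A point $z_0$ is \emph{regular} if $u$ is bounded in $Q(z_0,r)$ for some $r>0$, and \emph{singular} otherwise.

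The next lemma is a special case of the local regularity of the Stokes system; see \cite{S09} and \cite[Lemma 4.4]{DW}.

\begin{lemma}\label{locStokes}
Let $Q_r^+=Q_r\cap\{x_3>0\}$. Suppose that $\partial_tv-\Delta v+\nabla\pi=g$ and $\dv v=0$ in $Q_1^+$, and $v=0$ on $\{x_3=0\}$. If $v,\nabla v,g\in L_2(Q_1^+)$ and $\pi\in L^t_2L^x_{4/3}(Q_1^+)$, then $\partial_tv,\nabla^2v,\nabla\pi\in L_2(Q^+_{1/2})$. The same holds for full cylinders.
\end{lemma}

\subsection{Scale invariant quantities}
Let $[p]$ be the mean of $p(t)$ over $B(x_0,r)\cap\Omega$. With all integrals taken over the part of $Q(z_0,r)$ where $x\in\Omega$, set
\begin{align*}
C(r,z_0)&=\frac1{r^2}\int|u|^3\,dz,& D(r,z_0)&=\frac1{r^2}\int|p-[p]|^{3/2}\,dz,\\
E(r,z_0)&=\frac1{r}\int|\nabla u|^2\,dz,& F(r,z_0)&=\frac1r\int(|u|^4+|p|^2)\,dz.
\end{align*}
The following criteria are proved in \cite{CKN,LS,ESS} for interior points, in \cite{S02} for flat boundaries, and in \cite{SSS} for curved boundaries.

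\begin{lemma}\label{epsreg}
There is $\epsilon_0>0$, depending at most on $\Omega$, such that the following holds for suitable weak solutions in $Q(z_0,r)$ with $x_0\in\overline\Omega$.

i) Suppose that $B(x_0,r)\subset\Omega$, or that $\Omega=\R^3_+$ and $x_0\in\partial\Omega$. If $(C+D)(r,z_0)\le\epsilon_0$, then $u$ is H\"older continuous and $|u|\le N/r$ in the closure of $Q(z_0,r/2)$. In the first case all spatial derivatives are continuous there, and $|\nabla^ju|\le N(j)r^{-1-j}$.

ii) If $\liminf_{\rho\to0}(C+D)(\rho,z_0)<\epsilon_0$ or $\lim_{\rho\to0}E(\rho,z_0)=0$, then $z_0$ is regular.
\end{lemma}

The same papers show that the singular set has zero one-dimensional parabolic Hausdorff measure. By H\"older's inequality $C+D\le NF^{3/4}$. We fix $\epsilon_1>0$ such that $F\le\epsilon_1$ implies $C+D\le\epsilon_0/2$.

\subsection{Backward uniqueness and unique continuation}
We need the following consequences of \cite[Theorems 5.1 and 4.1]{ESS}.

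\begin{lemma}\label{BU}
Let $w$ be a vector field on $I\times G$ such that $w,\nabla w,\nabla^2w,\partial_tw$ are bounded and $|\partial_tw-\Delta w|\le N(|w|+|\nabla w|)$. Then $w\equiv0$ in each of the following cases:

i) $G$ is a half space and $w$ vanishes at the final time;

ii) $G$ is a ball and $w=0$ in $I\times G'$ for a nonempty open set $G'\subset G$.
\end{lemma}

\section{Critical Velocity Estimate}\label{sec3}
In this section $\Omega$ is a smooth bounded domain and $T<\infty$. For use in Section \ref{sec6}, we allow a force $f\in L_2((0,T)\times\Omega)$ on the right-hand side of the first equation in \eqref{NS}. A solution satisfying \eqref{BC} is called \emph{strong on} $[0,T)$ if, for each $T'<T$, we have $u\in L_\infty$ and $\partial_tu,\nabla^2u,\nabla p\in L_2$ on $(0,T')\times\Omega$.

\begin{theorem}\label{thmA}
Let $(u,p)$ be a strong solution on $[0,T)$ with force $f$, and let $\|p(t)\|_{3/2,\infty}\le K$ for a.e. $t$. Then there is $M$, depending only on $\Omega$, $T$, $K$, $\|f\|_{L_2}$, and $\|u(0)\|_{3,\infty}$, such that for $0\le s<t<T$,
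\begin{equation}\label{mainest}
\|u(t)\|_{3,\infty}\le M,\qquad\int_s^t\!\!\int_\Omega(|u|^4+|p|^2)\,dz\le M(t-s)^{1/2}.
\end{equation}
\end{theorem}

The mean of $p(t)$ over $\Omega$ is bounded by $N(\Omega)K$. After enlarging $K$, we may therefore assume that it is zero. All pressures in this section are normalized in this way.

\subsection{Step 1}
We estimate the pressure in the linear problem
\begin{equation}\label{Stokes}
\partial_tv-\Delta v+\nabla\pi=g,\quad\dv v=0\quad\text{in }(0,\tau)\times\Omega,\qquad v|_{\partial\Omega}=0 .
\end{equation}
We assume that $g\in L_2$ and $v(0)\in J^1$, so that $\partial_tv,\nabla^2v,\nabla\pi\in L_2$. In this step $N$ depends only on $\Omega$. The first lemma expresses the familiar fact that the viscous part of the pressure is produced at the wall; compare \cite{LLP}.

\begin{lemma}\label{lemwall}
For a.e. $t$,
$$\|\pi\|_3\le N\big(\|g\|_{3/2}+\|\nabla v\|_{L_2(\partial\Omega)}\big),\qquad
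\|\pi\|_6\le N\big(\|g\|_{2}+\|\nabla v\|_{L_4(\partial\Omega)}\big).$$
\end{lemma}
\begin{proof}
Let $h\in C^\infty(\overline\Omega)$ have mean zero, and solve $\Delta\phi=h$ with $\partial_n\phi=0$ on $\partial\Omega$. Since $\partial_tv\in J$ and $-\Delta v=\curl\curl v$,
$$\int_\Omega\pi h=-\int_\Omega\nabla\pi\cdot\nabla\phi=-\int_\Omega g\cdot\nabla\phi+\int_{\partial\Omega}(n\times\curl v)\cdot\nabla\phi .$$
The $W^2_s$ estimate for the Neumann problem and the Sobolev and trace embeddings give
$$\|\nabla\phi\|_3+\|\nabla\phi\|_{L_2(\partial\Omega)}\le N\|h\|_{3/2},\qquad
\|\nabla\phi\|_2+\|\nabla\phi\|_{L_{4/3}(\partial\Omega)}\le N\|h\|_{6/5}.$$
The lemma follows by duality.
\end{proof}

Let $S(t)$ be the Helmholtz projection followed by the Stokes semigroup. This semigroup is analytic and exponentially decaying in $L_m$ for $1<m<\infty$ (see \cite{Gi}). Hence for $1<m\le l<\infty$, $j=0,1,2$, and $t>0$,
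\begin{equation}\label{semi}
\|S(t)g\|_{W^j_l(\Omega)}\le Nt^{-\frac j2-\frac32(\frac1m-\frac1l)}\|g\|_m ,
\end{equation}
where $N$ also depends on $m$ and $l$.

\begin{lemma}\label{lemshear}
For vector fields $g$ on $\Omega$,
$$\int_0^\infty\|\nabla S(t)g\|_{L_2(\partial\Omega)}\,dt\le N\|g\|_{3/2,1},\qquad
\|\nabla S(t)g\|_{L_4(\partial\Omega)}\le Nt^{-3/4}\|g\|_{3,\infty}.$$
\end{lemma}
\begin{proof}
The trace operator maps $W^1_{3/2}$ to $L_2(\partial\Omega)$ and $W^1_2$ to $L_4(\partial\Omega)$. We also have $\|h\|_{L_m(\partial\Omega)}\le N\|h\|_m^{1-1/m}\|h\|_{W^1_m}^{1/m}$, which we use for $m=2$ and $m=4$. With \eqref{semi}, these facts give
\begin{align}
\|\nabla S(t)g\|_{L_2(\partial\Omega)}&\le N\min\big\{t^{-5/4}\|g\|_{6/5},\ t^{-3/4}\|g\|_2\big\},\label{sh1}\\
\|\nabla S(t)g\|_{L_4(\partial\Omega)}&\le N\min\big\{t^{-1}\|g\|_{2},\ t^{-5/8}\|g\|_4\big\}.\label{sh2}
\end{align}
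If $|g|\le1_A$, we integrate \eqref{sh1} in time and split the integral at $t=|A|^{2/3}$. The result is at most $N|A|^{2/3}$. A general $g$ is the sum of its restrictions to the sets $A_j=\{2^j<|g|\le2^{j+1}\}$, and $\sum_j2^j|A_j|^{2/3}\le N\|g\|_{3/2,1}$. This proves the first estimate.

For the second, let $\|g\|_{3,\infty}=1$. The part of $g$ where $|g|>t^{-1/2}$ has $L_2$ norm at most $Nt^{1/4}$. The remaining part has $L_4$ norm at most $Nt^{-1/8}$. We apply \eqref{sh2} to each part.
\end{proof}

\begin{corollary}\label{corp}
Let $(v,\pi)$ solve \eqref{Stokes}. If $v(0)=0$, then
$$\int_0^\tau\|\pi\|_3\,dt\le N\int_0^\tau\|g\|_{3/2,1}\,dt,\qquad\int_0^\tau\|\pi\|_6^2\,dt\le N\int_0^\tau\|g\|_2^2\,dt .$$
If $g=0$, then $\|\pi(t)\|_6\le Nt^{-3/4}\|v(0)\|_{3,\infty}$.
\end{corollary}
\begin{proof}
If $v(0)=0$, then $v(t)=\int_0^tS(t-s)g(s)\,ds$. Since $\|S(t)\|_{L_2\to W_2^{7/4}}\le Nt^{-7/8}$, the integral converges absolutely in $W^{7/4}_2$ for a.e. $t$. We may therefore take the trace of the gradient under the integral sign. By Fubini's theorem and Lemma \ref{lemshear},
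$$\int_0^\tau\|\nabla v\|_{L_2(\partial\Omega)}\,dt\le N\int_0^\tau\|g\|_{3/2,1}\,dt,$$
and Lemma \ref{lemwall} gives the first estimate. The second follows from the $L_2$ estimate $\|\nabla\pi\|_{L_2}\le N\|g\|_{L_2}$ and the Sobolev-Poincar\'e inequality. The last follows from the second estimates in Lemmas \ref{lemwall} and \ref{lemshear}.
\end{proof}

\subsection{Step 2}
We prove a weighted energy inequality at each level $k>0$. For $\epsilon\in(0,1)$ to be chosen, let
$$\beta(\sigma)=\min\big\{1,\ \epsilon\log\big(1+(e^{1/\epsilon}-1)\sigma\big)\big\},\quad\sigma\ge0 .$$
This function is concave, vanishes at $0$, and equals $1$ for $\sigma\ge1$. It satisfies
\begin{equation}\label{beta}
\min\{1,\sigma\}\le\beta(\sigma)\le\min\{1,N(\epsilon)\sigma\},\qquad0\le\sigma\beta'(\sigma)\le\epsilon .
\end{equation}
Define
$$\Phi_k(\rho)=\int_0^\rho\beta(\sigma/k)^2\sigma\,d\sigma,\quad y_k(t)=\int_\Omega\Phi_k(|u|)\,dx,\quad\cE_k(t)=\int_\Omega\beta(|u|/k)^2|\nabla u|^2\,dx,$$
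and $w_k=\min\{|u|,|u|^2/k\}$. By \eqref{beta}, we have $|\nabla w_k|\le2\beta(|u|/k)|\nabla u|$ and
\begin{equation}\label{wk}
\tfrac14\|w_k\|_2^2\le y_k\le N(\epsilon)\|w_k\|_2^2,\qquad\|w_k\|_6^2\le N\cE_k .
\end{equation}
From now on $N$ may depend on the same quantities as $M$ in Theorem \ref{thmA}, while $N_0$ denotes constants depending only on $\Omega$.

\begin{lemma}\label{lemen}
There is $\epsilon=\epsilon(\Omega,K)$ such that for all $k>0$ and $0\le s<t<T$, with $\tau=t-s$,
\begin{align}
\int_s^t\|p\|_2^2&\le N_0K\int_s^t\cE_k+Nk\tau+N\big(1+\|u(s)\|_{3,\infty}^{2/3}\big)\tau^{1/2},\label{pL2}\\
y_k(t)+\frac14\int_s^t\cE_k&\le y_k(s)+Nk\tau+N\big(1+\|u(s)\|_{3,\infty}^{2/3}\big)\tau^{1/2}.\label{wen}
\end{align}
\end{lemma}
\begin{proof}
We first prove \eqref{pL2} with constants independent of $\epsilon$. Put
$$g_1=-1_{\{|u|>2k\}}u\cdot\nabla u,\qquad g_2=f-1_{\{|u|\le2k\}}u\cdot\nabla u .$$
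On $(s,t)$ we have $p=p_1+p_2+p_3$. Here $p_1$ and $p_2$ are the Stokes pressures with forces $g_1$ and $g_2$ and zero data at time $s$, and $p_3$ is the Stokes pressure with zero force and data $u(s)$.

We have $|g_1|\le2(|u|-k)_+|\nabla u|$, and $\beta(|u|/k)=1$ where $|u|>k$. H\"older's inequality in Lorentz spaces and the Sobolev inequality $\|h\|_{6,2}\le N_0\|\nabla h\|_2$ for functions vanishing on $\partial\Omega$ yield
$$\|g_1\|_{3/2,1}\le N_0\|(|u|-k)_+\|_{6,2}\,\|1_{\{|u|>k\}}\nabla u\|_2\le N_0\cE_k .$$
Where $|u|\le2k$, we have $|u|\le2k\beta(|u|/k)$. Hence $\|g_2\|_2\le\|f\|_2+2k\cE_k^{1/2}$.

We apply the first inequality in \eqref{interp} to the restriction of $p$ to $\{|p|\le2|p_1|\}$. On the complement $|p|\le2|p_2+p_3|$, and there we apply the second. This gives
$$\|p\|_2^2\le N_0K\|p_1\|_3+N_0K^{4/3}\big(\|p_2\|_6^{2/3}+\|p_3\|_6^{2/3}\big).$$
Write $I=\int_s^t\cE_k$. By Corollary \ref{corp} and H\"older's inequality in time,
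$$\int_s^t\|p\|_2^2\le N_0KI+N_0K^{4/3}\Big(\tau^{2/3}\big(\|f\|_{L_2}^2+k^2I\big)^{1/3}+\tau^{1/2}\|u(s)\|_{3,\infty}^{2/3}\Big).$$
Since $K^{4/3}(k\tau)^{2/3}I^{1/3}\le KI+K^{3/2}k\tau$ and $\tau\le T$, we obtain \eqref{pL2}.

Next we multiply the equation by $\beta^2u$, where $\beta=\beta(|u|/k)$, and integrate over $\Omega$. The convection term is $\int u\cdot\nabla\Phi_k(|u|)=0$. By \eqref{beta} and $\dv u=0$,
$$\nabla u:\nabla(\beta^2u)\ge\beta^2|\nabla u|^2,\qquad|\dv(\beta^2u)|\le2\epsilon\beta|\nabla u| .$$
There are no boundary terms because of \eqref{BC}. Therefore
$$y_k'+\cE_k\le2\epsilon\|p\|_2\cE_k^{1/2}+\|f\|_2\|u\|_2\le\tfrac12\cE_k+2\epsilon^2\|p\|_2^2+N\|f\|_2 ,$$
where we used the usual energy bound $\|u\|_2\le N$. We choose $\epsilon$ so that $2\epsilon^2N_0K\le1/4$, with $N_0$ from \eqref{pL2}. Integration over $(s,t)$ then gives \eqref{wen}.
\end{proof}

\subsection{Step 3}
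We finish the proof of Theorem \ref{thmA}. Fix $T'<T$ and set
$$m=\sup_{t\le T'}\|u(t)\|_{3,\infty}<\infty,\qquad Y=\sup_{t\le T'}\ \sup_{k>0}\ ky_k(t).$$
From the definition of $w_k$ and the layer cake formula,
$$k^3|\{|u|>k\}|\le k\|w_k\|_2^2\le N\|u\|_{3,\infty}^3 .$$
Thus $m^3/4\le Y\le Nm^3$ by \eqref{wk}. Since $w_k\le|u|^2/k$, we also have $\|w_k\|_{3/2,\infty}\le m^2/k$. Then \eqref{interp} and \eqref{wk} give $y_k\le N(m^2/k)^{4/3}\cE_k^{1/3}$, that is,
\begin{equation}\label{coerc}
k\,(ky_k)^3\le Nm^8\cE_k\quad\text{on }[0,T'].
\end{equation}

If $Y\le2\sup_kky_k(0)$, then $m\le N\|u(0)\|_{3,\infty}$. Otherwise choose $k$ and $t\le T'$ with $ky_k(t)\ge3Y/4$. As $y_k$ is continuous, there is a last time $s<t$ with $ky_k(s)=Y/2$. On $[s,t]$ we have $ky_k\ge m^3/8$. By \eqref{coerc}, $\cE_k\ge ckm$ on this interval, where $c=1/N$. Now \eqref{wen} yields
$$\frac{m^3}{16k}+\frac c4km\tau\le Nk\tau+N(1+m^{2/3})\tau^{1/2}.$$
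Either $m\le8N/c$, or the term $Nk\tau$ can be absorbed on the left. In the second case the arithmetic-geometric mean inequality gives $m^2\tau^{1/2}\le N(1+m^{2/3})\tau^{1/2}$. In all cases $m\le N$ independently of $T'$. This is the first bound in \eqref{mainest}.

For the second bound, let $s<t$ be arbitrary and take $k=\tau^{-1/2}$. Then $y_k(s)\le N\tau^{1/2}$, so \eqref{wen} gives $\int_s^t\cE_k\le N\tau^{1/2}$. The estimate for $p$ follows from \eqref{pL2}. The estimate for $u$ follows by integrating
$$\|u\|_4^4\le\int_{\{|u|\le k\}}|u|^4\,dx+\|w_k\|_4^4\le Nk+N\cE_k,$$
where we used $w_k\le|u|$ and the last inequality in \eqref{interp}. \qed

\section{A Regularity Criterion up to the Boundary}\label{sec4}
In this section $\Omega$ is a smooth bounded domain, $\R^3_+$, or $\R^3$, and $0\in\overline\Omega$. We consider suitable weak solutions in $Q_R$ such that
\begin{equation}\label{H}
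\|u\|_{L^t_\infty L^x_{3,\infty}(Q_R)}\le M,\qquad\int_{-r^2}^0\int_{B_R}(|u|^4+|p|^2)\,dz\le Mr\quad\text{for }0<r\le R .
\end{equation}
These bounds are preserved by \eqref{scaling}, with $R$ replaced by $R/\lambda$. By weak continuity, $\|u(t)\|_{L_{3,\infty}(B_R)}\le NM$ for every $t\in[-R^2,0]$. For a.e. $t$ we have
\begin{equation}\label{Poisson}
-\Delta p(t)=\partial_i\partial_j(u_iu_j)(t)\quad\text{in }B_R\cap\Omega .
\end{equation}

\begin{theorem}\label{thmB}
Let $(u,p)$ be a suitable weak solution in $Q_R$ satisfying \eqref{H}, and let $q<\infty$. Suppose there are times $t_n\uparrow0$ such that \eqref{Poisson} holds at $t_n$ and $p(t_n)$ is bounded in $L_{3/2,q}(B_R)$. Then the origin is a regular point.
\end{theorem}

\subsection{Step 1}
We begin with the Liouville lemma which will be applied at the final time.

\begin{lemma}\label{Liou}
Let $\Gamma=\{x_3=0\}$, let $\Sigma_0\subset\Gamma$ be finite, and let $a\in L_{3,\infty}(\R^3)$ be divergence free. Suppose that
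\begin{equation}\label{dd}
\partial_i\partial_j(a_ia_j)=0\quad\text{in }\R^3\setminus\Sigma_0,
\end{equation}
and that for each $y\in\Gamma$ the family $\{\lambda a(y+\lambda\,\cdot)\}_{\lambda>0}$ is precompact in $L_{2,\mathrm{loc}}(\R^3)$. Then $a=0$.
\end{lemma}
\begin{proof}
We first show that for each $y\in\Gamma$,
\begin{equation}\label{vanish}
\frac1r\int_{B(y,r)}|a|^2\,dx\to0\quad\text{as }r\to0\text{ and as }r\to\infty .
\end{equation}
We may take $y=0$. With $\nu=x/|x|$, let
$$\mu(r)=\int_{\partial B_r}(a\cdot\nu)^2,\qquad\sigma(r)=\int_{\partial B_r}|a-(a\cdot\nu)\nu|^2 .$$
By \eqref{ui},
\begin{equation}\label{lin}
\int_0^r(\mu+\sigma)\,d\rho\le Nr\quad\text{for all }r>0.
\end{equation}
Choose $r_0<r_1$ so that $\Sigma_0\setminus\{0\}\subset\{2r_0<|x|<r_1/2\}$. Let $\psi$ be smooth with compact support in $(0,2r_0)$ or in $(r_1/2,\infty)$. Testing \eqref{dd} with $\psi(|x|)$ gives $\int(\mu\psi''+\sigma\psi'/r)\,dr=0$. Hence on each of the two intervals $\mu$ is locally absolutely continuous and
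$$\mu'=\sigma/r+c$$
for some constant $c$. On the first interval, $\mu\ge0$ implies $\int_0^{r_0}\sigma/r\,dr<\infty$. On the second, \eqref{lin} gives $\int_{r_1}^r\sigma/\rho\,d\rho=O(\log r)$, so $\mu(r)=cr+O(\log r)$. Now $\mu\ge0$ and \eqref{lin} force $c=0$. Then $\mu$ is nondecreasing, and it is bounded by \eqref{lin}. Thus $\int_{r_1}^\infty\sigma/r\,dr<\infty$ as well.

Let $b$ be a limit in $L_{2,\mathrm{loc}}$ of $\lambda a(\lambda\,\cdot)$ along a sequence $\lambda\to0$ or $\lambda\to\infty$. For every $L>1$,
$$\int_{1/L<|x|<L}\frac{|b-(b\cdot\nu)\nu|^2}{|x|}\,dx=\lim\int_{\lambda/L}^{\lambda L}\frac{\sigma}{r}\,dr=0 .$$
So $b=h(x)|x|^{-2}\nu$ for a scalar function $h$. Since $\dv b=0$, the function $h$ depends only on $\nu$. As $b$ is square integrable near the origin, $h=0$. By precompactness, \eqref{vanish} follows.

Now let $\psi\in C^\infty(\R^3)$ vanish on $\Gamma$ and satisfy
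$$|\psi|\le N(1+|x|),\qquad|a\cdot\nabla\psi|\le N|a|,\qquad a_ia_j\partial_i\partial_j\psi\ge0 .$$
For small $r$ and large $L$, take a standard cut-off function $\zeta$ which is supported in $B_{2L}$, vanishes within distance $r$ of $\Sigma_0$, and equals $1$ at the points of $B_L$ at distance more than $2r$ from $\Sigma_0$. We test \eqref{dd} with $\zeta\psi$. Since $|\psi|\le Nr$ on $B(y,2r)$ for $y\in\Sigma_0$, we get
$$\int\zeta\,a_ia_j\partial_i\partial_j\psi\,dx\le\frac Nr\sum_{y\in\Sigma_0}\int_{B(y,2r)}|a|^2\,dx+\frac NL\int_{B_{2L}}|a|^2\,dx .$$
By \eqref{vanish} and Fatou's lemma, $a_ia_j\partial_i\partial_j\psi=0$ a.e.

The choice $\psi=(1+x_3^2)^{1/2}-1$ gives $a_3=0$. Once this is known, the function
$$\psi=\frac{x_3^2}{1+x_3^2}\,(1+|x'|^2)^{1/2}$$
is admissible too. Its Hessian in $x'$ is positive definite for $x_3\ne0$, so $a_1=a_2=0$.
\end{proof}

\subsection{Step 2}
We construct a blow-up limit and show that it vanishes at $t=0$. The next lemma gives compactness at this single time.

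\begin{lemma}\label{final}
Let $(u,p)$ be a suitable weak solution in $Q_R$ satisfying \eqref{H}.

i) The set $\Sigma$ of points $x\in B_R$ such that $F(r,(0,x))>\epsilon_1$ for all small $r$ has at most $M/\epsilon_1$ elements.

ii) $u(t)\to u(0)$ in $L_2(B_R)$ as $t\uparrow0$.

iii) Let $B'$ be a ball whose $\rho$-neighborhood lies in $B_R\cap\Omega$. Then $u(0)|_{B'}$ belongs to a compact subset of $L_2(B')$ which depends only on $B'$, $\rho$, and $M$.
\end{lemma}
\begin{proof}
By \eqref{H}, a family of disjoint balls $B(x_i,r)\subset B_R$ with $F(r,(0,x_i))>\epsilon_1$ has at most $M/\epsilon_1$ members. This proves i). By Lemma \ref{epsreg} i), $u(t)\to u(0)$ locally uniformly in $(B_R\cap\Omega)\setminus\Sigma$. The functions $|u(t)|^2$ are uniformly integrable by \eqref{ui}, and ii) follows.

For iii) only the interior criterion is used, so $\epsilon_1$ may be taken universal. Fix $r<\rho$ and choose a maximal family as above with $x_i\in B'$. Let $V=\bigcup_iB(x_i,2r)$. For $x\in B'\setminus V$ we have $F(r,(0,x))\le\epsilon_1$, so $|u(0)|\le N/r$ and $|\nabla u(0)|\le N/r^2$ near $x$. Let $\zeta=\min\{1,\operatorname{dist}(\cdot,V)/r\}$. Then $\|\zeta u(0)\|_{W^1_\infty(B')}\le N(r)$, while \eqref{ui} gives $\|(1-\zeta)u(0)\|_{L_2(B')}^2\le N(M)r$. Since $r$ is arbitrary, the set of all such $u(0)$ is totally bounded in $L_2(B')$.
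\end{proof}

Let $(u,p)$ be as in Theorem \ref{thmB}. We may assume $q>1$. Along a subsequence, $p(t_n)$ converges weakly in $L_{3/2,q}(B_R)$ to some $p_*$. By Lemma \ref{final} ii),
\begin{equation}\label{Poisson0}
-\Delta p_*=\partial_i\partial_j(u_iu_j)(0)\quad\text{in }B_R\cap\Omega .
\end{equation}

Take any sequence $\lambda_k\to0$ and set
$$u^k(t,x)=\lambda_ku(\lambda_k^2t,\lambda_kx),\qquad p^k(t,x)=\lambda_k^2p(\lambda_k^2t,\lambda_kx).$$
If $0\in\Omega$, let $H=\R^3$. If $0\in\partial\Omega$, we rotate the coordinates so that the inner normal is $e_3$, and let $H=\R^3_+$. For large $k$, the domain $\lambda_k^{-1}\Omega$ contains any given compact subset of $H$ and misses any given compact subset of $\R^3\setminus\overline H$.

By \eqref{H} and \eqref{LEI}, for each $L$ the sequence $u^k$ is bounded in $L_4(Q_L)$, and $\nabla u^k$ and $p^k$ are bounded in $L_2(Q_L)$. The equation then bounds $\partial_tu^k$ in $L_2(-L^2,0;W^{-1}_2(B'))$ for each ball $B'\Subset H$. We apply the Aubin-Lions lemma and Lemma \ref{final} iii) on such balls. Near $\partial H$ we use the $L_4$ bound and \eqref{ui}. Passing to a subsequence, we obtain for every $L$
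\begin{equation}\label{conv}
\begin{gathered}
u^k\to U\ \text{ in }L_3(Q_L),\qquad u^k(0)\to a\ \text{ in }L_2(B_L),\\
\nabla u^k\rightharpoonup\nabla U,\quad p^k\rightharpoonup P\ \text{ in }L_2(Q_L).
\end{gathered}
\end{equation}
This suffices to pass to the limit in \eqref{NS} and \eqref{LEI}. Hence $(U,P)$ vanishes outside $H$, is a suitable weak solution for the domain $H$ in every $Q_L$, and satisfies \eqref{H} for every radius. The bound on $\partial_tu^k$ shows that $U(0)=a$. In particular, $a\in L_{3,\infty}(\R^3)$ and $\dv a=0$ in $\R^3$.

\begin{lemma}\label{azero}
We have $a=0$.
\end{lemma}
\begin{proof}
Since $q<\infty$, the norm of $L_{3/2,q}$ is absolutely continuous. Thus for each $L$,
$$\int_{B_L}\lambda_k^2|p_*(\lambda_kx)|\,dx\le NL\|p_*\|_{L_{3/2,q}(B_{\lambda_kL})}\to0 .$$
Rescaling \eqref{Poisson0} and using \eqref{conv}, we get
\begin{equation}\label{ddH}
\partial_i\partial_j(a_ia_j)=0\quad\text{in }H .
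\end{equation}
If $H=\R^3$, this is \eqref{dd} with $\Sigma_0=\emptyset$.

Let $H=\R^3_+$. Let $\Sigma$ be the set of Lemma \ref{final} i) for $(U,P)$ in all of $\R^3$, which is finite, and put $\Sigma_0=\Sigma\cap\Gamma$. Fix $y\in\Gamma\setminus\Sigma_0$. By Lemma \ref{epsreg} i), $U$ is bounded in a half cylinder with top center $(0,y)$, so $U\cdot\nabla U$ is square integrable there. By Lemma \ref{locStokes}, $\partial_tU$ and $\nabla^2U$ are square integrable in a smaller half cylinder. Hence $U$ is continuous up to $t=0$ with values in $W^1_2$ near $y$. It follows that for some $\rho>0$, the field $a$ belongs to $W^1_2$ on $\{|x'-y'|<\rho,\ 0<x_3<\rho\}$ and has zero trace on $\Gamma$. On the layer $G_\delta=\{|x'-y'|<\rho,\ 0<x_3<\delta\}$, the Poincar\'e inequality gives
\begin{equation}\label{layer}
\delta^{-2}\int_{G_\delta}|a|^2\,dx\le\int_{G_\delta}|\nabla a|^2\,dx\to0\quad\text{as }\delta\to0 .
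\end{equation}
Let $\psi\in C_0^\infty(B(y,\rho))$, and let $\eta$ be smooth with $\eta=0$ on $(-\infty,1/2]$ and $\eta=1$ on $[1,\infty)$. We test \eqref{ddH} with $\psi(x)\eta(x_3/\delta)$. By \eqref{layer}, the terms containing derivatives of $\eta$ tend to zero. Since $a=0$ for $x_3<0$, we obtain $\int a_ia_j\partial_i\partial_j\psi\,dx=0$. This proves \eqref{dd}.

In both cases $H$ is invariant under dilations about any $y\in\Gamma$, and the corresponding rescalings of $(U,P)$ satisfy \eqref{H} with the same $M$. By Lemma \ref{final} iii) and \eqref{ui}, their final values $\lambda a(y+\lambda\,\cdot)$ are precompact in $L_{2,\mathrm{loc}}(\R^3)$. Lemma \ref{Liou} now gives $a=0$.
\end{proof}

\subsection{Step 3}
We show that $U\equiv0$, along the lines of \cite{ESS} and \cite[Proposition 5.5]{DW}. Fix $T_1>0$. By \eqref{H}, the function $|U|^4+|P|^2$ is integrable over $(-T_1-1,0)\times\R^3$. So there is $L>1$ such that $F(1,z)\le\epsilon_1$ for all $z\in[-T_1,0]\times\{x_3>L\}$. By Lemma \ref{epsreg} i), $U$ and its spatial derivatives are bounded and continuous on this set. The vorticity $w=\curl U$ satisfies
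$$\partial_tw-\Delta w=w\cdot\nabla U-U\cdot\nabla w,$$
and $w(0)=0$ there by Lemma \ref{azero}. Lemma \ref{BU} i) gives $w=0$ in $(-T_1,0)\times\{x_3>L\}$.

By interior partial regularity \cite{CKN}, for a.e. $t\in(-T_1,0)$ every point of $\{t\}\times H$ has a space-time neighborhood in which $U$ and its spatial derivatives are bounded. Fix such a $t$. Any point of $H$ lies in a ball $G\Subset H$ which meets $\{x_3>L\}$. Applying Lemma \ref{BU} ii) in $G$ on a short time interval around $t$, we find that $w(t)=0$ in $H$. Thus, for a.e. $t$, the field $U(t)$ is harmonic in $H$, has zero trace on $\partial H$, and belongs to $L_{3,\infty}$. The mean value property, after odd reflection if $H=\R^3_+$, gives $U(t)=0$. Since $T_1$ is arbitrary, $U\equiv0$.

We return to $(u,p)$. By \eqref{conv}, every sequence $\lambda_k\to0$ has a subsequence along which $C(\lambda_k,0)\to0$. Hence $C(r,0)\to0$ as $r\to0$. By \eqref{LEI} and H\"older's inequality,
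$$E(r/2,0)\le N\big(C(r,0)^{2/3}+C(r,0)+C(r,0)^{1/3}F(r,0)^{1/2}\big),$$
and $F(r,0)\le M$. Therefore $E(r,0)\to0$, and the origin is regular by Lemma \ref{epsreg} ii). This proves Theorem \ref{thmB}. \qed

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm2}]
Theorem \ref{thmA} with $f=0$ gives \eqref{mainest}, which contains the bound in $L_{3,\infty}$. The solution is smooth for $t<T$ and satisfies \eqref{GS}, so it is suitable in $Q((T,x_0),R)$ for each $x_0\in\overline\Omega$ and small $R$.

If $(T,x_0)$ is singular, then $F(r,(T,x_0))>\epsilon_1$ for all small $r$ by Lemma \ref{epsreg} ii). Summing over disjoint balls and using \eqref{mainest} on $(T-r^2,T)$, we see that there are at most $M/\epsilon_1$ singular points. After we translate $(T,x_0)$ to the origin, \eqref{mainest} implies \eqref{H}, and \eqref{Poisson} holds at every earlier time. The last assertion is then the contrapositive of Theorem \ref{thmB}.
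\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $s$ and $T_*$ be as in Section \ref{secLH}. Since $s$ can be taken arbitrarily small, it suffices to show that $T_*>T$. Suppose that $T_*\le T$, and fix $s'\in(s,T_*)$. We will show that $u$ is bounded on $(s',T_*)\times\Omega$, which is a contradiction.

If $\Omega$ is bounded, we subtract from $p$ its mean over $\Omega$. This preserves the hypothesis and makes $p$ smooth. By Theorem \ref{thm2} on $[s',T_*)$, every point of $\{T_*\}\times\overline\Omega$ is regular. Hence $u$ is bounded by compactness.

Let $\Omega=\R^3_+$. Here we use Theorem \ref{thm3}, whose proof in the next section does not depend on the present one. By \eqref{GS} and the Sobolev inequality, $p$ differs by a function of time from an element of $L^t_{3/2}L^x_{9/5}((s',T_*)\times\Omega)$. That function is zero because $p(t)\in L_{3/2,q}(\Omega)$. Thus $(u,p)$ is suitable in $(s',T_*)\times B_L$ for every $L$. By Theorem \ref{thm3} and scaling, $u$ is bounded near $t=T_*$ on each bounded subset of $\Omega$. Since also $u\in L_3((s',T_*)\times\Omega)$, we have $(C+D)(r,(T_*,x))\to0$ as $|x|\to\infty$ for each small fixed $r$. We apply Lemma \ref{epsreg} i) with radius $r$ at boundary points, and with radius $r/4$ at points with $x_3\ge r/2$. This bounds $u$ near $t=T_*$ outside a large ball.
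\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec6}
We reduce the local problem to Theorem \ref{thmA} by cutting off the solution in a shell of regular points. This device is taken from \cite{NP,AB2}.

We first note that regularity is an open property. Let $z_0$ be regular. Then $u\cdot\nabla u\in L_2$ in a small cylinder $Q(z_0,r)$, and $p\in L^t_2L^x_{4/3}$ by hypothesis. By Lemma \ref{locStokes}, $\nabla p\in L_2$ in the part of a smaller cylinder where $x_3>0$. The Poincar\'e inequality then gives $(C+D)(r,z_0)\to0$ as $r\to0$. For fixed $r$ this quantity is continuous in $t_0$, so Lemma \ref{epsreg} i) also applies with a slightly later top time if $t_0<T$. Hence $u$ is H\"older continuous in a neighborhood of $z_0$ relative to $(0,T]\times B_1$. By Lemma \ref{locStokes} again,
\begin{equation}\label{W22}
\partial_tu,\ \nabla^2u,\ \nabla p\in L_2\quad\text{in }\{x_3>0\}\text{ near each regular point.}
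\end{equation}
The singular set $\mathcal S$ is therefore relatively closed in $(0,T]\times B_1$, and it suffices to show that it is empty.

Suppose that $(t_*,x_*)\in\mathcal S$. Since $\mathcal S$ has zero one-dimensional parabolic Hausdorff measure, there are $t_1\in(0,t_*)$ and $\rho\in(|x_*|,1)$ such that no point of $\mathcal S$ has $t=t_1$ or $|x|=\rho$. By compactness, there is a positive $\delta<\min\{\rho,1-\rho\}$ such that $\mathcal S$ misses $[t_1,T]\times\overline G$, where
$$G=\{\rho-\delta<|x|<\rho+\delta,\ x_3>0\}.$$
Let $T_0>t_1$ be the first time after $t_1$ at which $\overline{B_\rho}$ contains a singular point $x_0$. Then $|x_0|<\rho-\delta$.

Take $\chi\in C_0^\infty(B_{\rho+\delta})$ with $\chi=1$ on $B_\rho$. The function $h=u\cdot\nabla\chi=\dv(\chi u)$ is bounded on $(t_1,T_0)\times G$, vanishes on $\partial G$, and has mean zero over $G$. Let $\mathcal B$ be the Bogovskii operator of the Lipschitz domain $G$. On functions of mean zero it is a right inverse of the divergence, and it is bounded from $L_s$ to $\mathring W^1_s$ and from $\mathring W^1_s$ to $\mathring W^2_s$ for $1<s<\infty$; see \cite[Section III.3]{Ga}. Put $b=\mathcal Bh$, extended by zero. Then $b$ is bounded, and $\partial_tb,\nabla^2b\in L_2$ on the time interval $(t_1,T_0)$ by \eqref{W22}.

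Choose a smooth domain $\tilde\Omega$ with $B^+(\rho+\delta)\subset\tilde\Omega\subset B^+(1)$, and define on it
$$v=\chi u-b,\qquad\pi=\chi p,\qquad f=\partial_tv+v\cdot\nabla v-\Delta v+\nabla\pi .$$
Then $\dv v=0$, $v=0$ on $\partial\tilde\Omega$, and $(v,\pi)=(u,p)$ in $B^+(\rho-\delta)$. By \eqref{W22} and the choice of $T_0$, the pair $(v,\pi)$ is a strong solution on $[t_1,T_0)$ with force $f$. This force vanishes outside $G$. Since $[t_1,T_0]\times\overline G$ consists of regular points, $f\in L_2((t_1,T_0)\times\tilde\Omega)$. Finally, $|\pi|\le|p|$, so $\pi\in L^t_\infty L^x_{3/2,\infty}$.

Theorem \ref{thmA} now gives \eqref{mainest} for $(v,\pi)$. Consequently, after translation, $(u,p)$ satisfies \eqref{H} in a small cylinder with top center $(T_0,x_0)$. The hypothesis on $p$ provides the times $t_n$ required in Theorem \ref{thmB}. Hence $(T_0,x_0)$ is regular, which is a contradiction. \qed

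\end{document}
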